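\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $H=Q(D)+V$ on $\R^n$, $n\ge2$, where $Q$ is a non-degenerate indefinite quadratic form. We show that $e^{-itH}$ maps $L^1$ to $L^\infty$ with norm $O(|t|^{-n/2})$ for real potentials of any size that decay like $|x|^{-\beta}$, $\beta>2$. No assumption on eigenvalues or resonances is made and no spectral projection is applied. Smoothness of $V$ is assumed only when $n\geq4$, and the statement is false for $\beta=2$. In two dimensions we show that only one kind of zero energy resonance can occur. In its absence the evolution decays at the integrable rate $|t|^{-1}(\log|t|)^{-2}$ between logarithmically weighted spaces. In its presence the same holds after an operator of rank one is subtracted.
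\end{abstract}

\title[Dispersive estimates for non-elliptic Schr\"odinger operators]{Dispersive estimates without spectral assumptions for non-elliptic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

We are concerned with pointwise decay for the non-elliptic Schr\"odinger equation
\begin{equation}\label{eq:main}
i\varphi_t=(Q(D)+V)\varphi,\quad \varphi(0,x)=f(x),\qquad x\in\R^n,\quad n\geq 2.
\end{equation}
The potential $V$ is bounded and real, $D=-i\nabla$, and
$$
Q(\xi)=\xi_1^2+\dots+\xi_{n_+}^2-\xi_{n_++1}^2-\dots-\xi_n^2,\qquad 1\le n_+\le n-1 .
$$
Every non-degenerate indefinite form has this shape in suitable coordinates. We write $H_0=Q(D)$ and $H=H_0+V$. For $n=2$ and $V=0$, \eqref{eq:main} is the linear part of the hyperbolic Schr\"odinger equation for deep water wave packets.

The free evolution has the same dispersive bound as in the elliptic case,
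$$
\|e^{-itH_0}f\|_{L^\infty}\le(4\pi|t|)^{-\frac n2}\|f\|_{L^1}.
$$
Its spectral theory is different. The spectrum is all of $\R$ and the threshold $0$ is embedded in it. The energy surfaces are not compact, and the resolvent kernel is singular on the whole cone $Q(x)=0$. Our first result is that the dispersive bound survives perturbation with no spectral condition at all. Let $\la x\ra=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{thm:main}
Let $\beta>2$. If $n=2,3$, assume $|V(x)|\les\la x\ra^{-\beta}$. If $n\ge4$, assume $|\nabla^jV(x)|\les\la x\ra^{-\beta-j}$ for $0\le j\le\frac n2$. Then
$$
\|e^{-itH}f\|_{L^\infty(\R^n)}\les|t|^{-\frac n2}\|f\|_{L^1(\R^n)},\qquad t\ne0 .
$$
\end{theorem}

The range of $\beta$ is optimal for every dimension and signature. Indeed, $V=-\la x\ra^nH_0\la x\ra^{-n}$ satisfies the hypotheses with $\beta=2$, and $\la x\ra^{-n}$ is then a stationary solution. For $n\ge4$ we prove the estimate for a larger, scale-invariant class of potentials, see Proposition~\ref{prop:higher}. We do not claim that the amount of smoothness is optimal.

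In two dimensions the rate $|t|^{-1}$ is not integrable. As in the elliptic case, the reason is that constants solve $H_0\psi=0$. For $n=2$ we say that zero is a \emph{resonance} if $H\psi=0$ has a continuous distributional solution with $\psi(x)\to1$ as $|x|\to\infty$. Otherwise we say that zero is \emph{regular}. Let $\ell(x)=\log^2(2+|x|)$.

\begin{theorem}\label{thm:reg}
Let $n=2$ and $|V(x)|\les\la x\ra^{-\beta}$, $\beta>2$. If zero is regular, then
$$
\|\ell^{-1}e^{-itH}f\|_{L^\infty(\R^2)}\les\frac1{|t|\log^2|t|}\|\ell f\|_{L^1(\R^2)},\qquad |t|\ge2 .
$$
The rate is exact. There is a solution $\psi=O(\log(2+|x|))$ of $H\psi=0$ with $a_0=\int V\psi\neq0$ such that, in $L^\infty_{loc}(\R^2\times\R^2)$,
$$
\lim_{t\to+\infty}t(\log t)^2e^{-itH}(x,y)=-4\pi a_0^{-2}\psi(x)\psi(y).
$$
\end{theorem}

\begin{theorem}\label{thm:res}
Let $n=2$ and $|V(x)|\les\la x\ra^{-\beta}$, $\beta>2$. If zero is a resonance, then the solution $\psi$ tending to $1$ is unique and real, and
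$$
\Big\|\ell^{-1}\Big(e^{-itH}f-\frac{\psi}{4\pi|t|}\int\psi f\Big)\Big\|_{L^\infty(\R^2)}\les\frac1{|t|\log^2|t|}\|\ell f\|_{L^1(\R^2)},\qquad |t|\ge2 .
$$
\end{theorem}

Both cases occur. If $\psi$ is smooth, positive and equal to $1$ outside a compact set, then $V=-H_0\psi/\psi$ is resonant. Every nonzero potential of one sign is regular, see Remark~\ref{rmk:sign}.

For $-\Delta+V$, global $L^1\to L^\infty$ bounds go back to Journ\'e, Soffer and Sogge \cite{JSS}; see also \cite{Ya,RS}. In three dimensions the decay $\beta>2$ was reached by Goldberg \cite{Go}, and a scaling-critical class by Beceanu and Goldberg \cite{BG}. Schlag \cite{Sc} treated two dimensions with $\beta>3$. Goldberg and Visan \cite{GV} showed that some smoothness is needed when $n\geq4$. For large potentials one must project away from the bound states and impose a condition at zero energy, since threshold obstructions can slow the decay \cite{JK,EG1}. Theorem~\ref{thm:main} shows that neither is needed when $Q$ is indefinite.

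That removing the free resonance speeds up local decay in the plane was found by Murata \cite{Mu}. The elliptic counterparts of Theorems~\ref{thm:reg} and~\ref{thm:res} are due to Erdo\u gan and Green \cite{EG2} and to Toprak \cite{To}. Goldberg and Green \cite{GG} proved the corresponding pair of results for $\Delta^2+V$ on $\R^3$.

Work on indefinite $Q$ has concentrated on other estimates. Uniform Sobolev inequalities are proved in \cite{KRS,JKL}, and weighted bounds for the free resolvent in \cite{TT}. For smoothing and Strichartz estimates and nonlinear problems, see \cite{GhS,KPRV,Ta,IPT}. The closest results on a saddle threshold concern the lattice $\mathbb Z^2$. There Komech, Kopylova and Vainberg \cite{KKV} proved the local rate $t^{-1}(\log t)^{-2}$ for generic finitely supported potentials. Recently Chen, Huang and Yao \cite{CHY} extended this to $\beta>6$, classified the threshold states, and proved an $\ell^1\to\ell^\infty$ bound for finitely supported potentials with regular thresholds. We know of no earlier global $L^1\to L^\infty$ estimate for \eqref{eq:main} with general large potentials, even for $V\in C_c^\infty$ and under spectral assumptions.

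We now describe the proof. Let $R_0(z)=(H_0-z)^{-1}$ and $R_V(z)=(H-z)^{-1}$. For $n=2,3$ we start from
\begin{equation}\label{eq:resid}
R_V(z)-R_V(z')=(I+R_0(z)V)^{-1}\,[R_0(z)-R_0(z')]\,(I+VR_0(z'))^{-1},
\end{equation}
with $z'=\theta z$ and $\theta\downarrow1$. All of the time decay comes from the middle factor. The outer factors are never differentiated, and need only be bounded in an algebra of multipliers. This is a variant of the Wiener algebra method of \cite{BG}. In two dimensions the logarithmic singularity of $R_0$ has rank one. We sum it exactly, after subtracting from the kernel a function of $y$ alone. Subtractions of this kind are used in \cite{Sc,EG2,GG}.

The inverses in \eqref{eq:resid} exist because an outgoing solution that carries no flux is also a retarded solution, and so solves a Volterra equation. In Lorentzian signature and at nonzero energy, positivity and causality are combined in a similar way in the study of Feynman propagators \cite{Va,GW}. For $n\geq 4$ we work in the time variable, and combine this spectral fact with the plane wave expansion of \cite{JSS}.

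We use the following notation. Implicit constants may depend on $V$. We write $(f,g)=\int fg$, with no complex conjugate, and $\|f\|_{L^{1,\nu}}=\|\la x\ra^\nu f\|_{L^1}$. The set $\HH$ is the closed upper half-plane, with the origin removed when $n=2$. For real $z$, $R_0(z)$ is the boundary value from above. We fix
$$
\eps=\tfrac1{10}\min(1,\beta-2).
$$
The parameter $\eta$ is either $0$ or $\eps$ when $n=2$, and is $0$ when $n=3$. Since $H$ commutes with complex conjugation, we consider only $t>0$.

Sections~\ref{sec:free}--\ref{sec:high} concern $n=2,3$, unless stated otherwise. Section~\ref{sec:free} contains the oscillatory integral bounds. In Section~\ref{sec:spec} we rule out embedded eigenvalues and resonances. Section~\ref{sec:low} treats the threshold in two dimensions. In Section~\ref{sec:high} we handle the remaining energies and prove the theorems for $n=2,3$. Section~\ref{sec:higher} covers $n\ge4$.

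\section{The Free Evolution}\label{sec:free}

The operator $e^{-itH_0}$ is convolution with $c_nt^{-n/2}e^{iQ(x)/4t}$, where $|c_n|=(4\pi)^{-n/2}$ and $c_2=\frac1{4\pi}$. Using principal square roots, put
$$
r=r(x)=|Q(x)|^{\frac12},\qquad \omega(x)=r^{-\frac{n-1}2},\qquad \zeta=\sqrt{-iz}\,\sqrt{-iQ(x)} .
$$
Evaluating $R_0(z)=i\int_0^\infty e^{itz}e^{-itH_0}\,dt$ gives the convolution kernels
\begin{equation}\label{eq:R0}
R_0(z)(x)=\frac i{2\pi}K_0(\zeta)\quad(n=2),\qquad R_0(z)(x)=\frac{c\,e^{-\zeta}}{\sqrt{-iQ(x)}}\quad(n=3),
\end{equation}
with $|c|=\frac1{4\pi}$. No term supported on the cone appears. Indeed, for fixed $z$ with $\im z>0$, an integration by parts on $t<|Q(x)|$ bounds the integrals over $t>\delta$ by the locally integrable function $C_z(1+\omega)$, uniformly in $\delta$.

We have $|\zeta|=|z|^{1/2}r$ and $\re\zeta\ge\frac12|\zeta|\sin\arg z$. For $z=\pm k^2$ with $k>0$,
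\begin{equation}\label{eq:phase}
e^{-\zeta}=e^{\pm ikr}\quad\text{if }\pm Q(x)>0,\qquad e^{-\zeta}=e^{-kr}\quad\text{if }\pm Q(x)<0 .
\end{equation}
The Bessel functions $K_0$ and $K_1=-K_0'$ satisfy, for $\re\zeta\ge0$ and $j=0,1$,
\begin{equation}\label{eq:bessel}
\begin{gathered}
|(\zeta\partial_\zeta)^j(e^\zeta K_0(\zeta))|\les|\zeta|^{-\frac12},\qquad |(\zeta\partial_\zeta)^j(e^\zeta\zeta K_1(\zeta))|\les1+|\zeta|^{\frac12},\\
|\zeta K_1(\zeta)-1|\les|\zeta| .
\end{gathered}
\end{equation}
In particular $|R_0(z)(x)|\les|z|^{(n-3)/4}\omega(x)$ on $\HH$. The next lemma controls the singularity on the cone. Let
$$
m(y)=1+|y|+|Q(y)|,\qquad \Omega_R=\{(x,y):|x|,|y|\le R,\ |Q(x-y)|\ge R^{-1}\}.
$$

\begin{lemma}\label{lem:cone}
For $0\le a<1$ and $R\ge1$,
\begin{equation}\label{eq:cone}
\int_{|x|\le R}|Q(x-y)|^{-a}\,dx\les R^n\max(R^2,m(y))^{-a}.
\end{equation}
Moreover, $\sup_y\int\la x\ra^{2\eta-\beta}\omega(x-y)\,dx<\infty$, and
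\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\sup_y\int\one_{(x,y)\notin\Omega_R}\la x\ra^{2\eta-\beta}\omega(x-y)\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $R^2m(y/R)\ge\max(R^2,m(y))$, scaling reduces \eqref{eq:cone} to $R=1$. For bounded $y$ use polar coordinates, noting that $2a<n$ and that $Q$ vanishes simply on the unit sphere. For large $y$ choose $j$ with $|y_j|\ge|y|/\sqrt n\ge2$. Then $|\partial_{x_j}Q(x-y)|\ge|y_j|$ on the unit ball, and integrating first in $x_j$ gives the bound $|y|^{-a}$. Finally, if $|Q(y)|\ge2+4|y|$, then $|Q(x-y)|\ge\frac12|Q(y)|$ on the ball. This proves \eqref{eq:cone}.

In the other two integrals, the shell $\la x\ra\sim2^j$ contributes $O(2^{j(2\eta+2-\beta)})$, which is summable. So it suffices to prove \eqref{eq:tail} on one shell. For $|y|>R$ use the decay of \eqref{eq:cone} in $y$. For $|Q(x-y)|<R^{-1}$ use \eqref{eq:cone} with $a=\frac{n-1}4+\frac14$.
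\end{proof}

We measure dependence on the energy as follows. For an interval $I\subset(0,\infty)$ and $\phi\in L^1(I)$, let
$$
[\phi]_\pm=\sup_{\rho\ge0}\ \sup_{J\subset I}\ (1+\rho)^{-\eta}\Big|\int_Je^{\pm ik\rho}\phi(k)\,dk\Big|,
$$
where $J$ runs over intervals. For a function $b(z)$, let $\|b\|_I$ be the least constant such that
$$
[b(\pm k^2)\phi]_\pm\le\|b\|_I[\phi]_\pm\qquad\text{for both signs and all }\phi\in L^1(I).
$$
This norm is submultiplicative and subadditive in $I$. By Fubini's theorem it obeys Minkowski's integral inequality. Testing on indicators of short intervals shows that $|b(\pm k^2)|\le\|b\|_I$ almost everywhere on $I$. An integration by parts gives
\begin{equation}\label{eq:BV}
\|b\|_I\le\max_\pm\Big(\sup_{k\in I}|b(\pm k^2)|+\operatorname{Var}_{k\in I}b(\pm k^2)\Big).
\end{equation}
A change of variables gives $\|b(\theta\,\cdot)\|_{(0,\infty)}\les\|b\|_{(0,\infty)}$ for $1\le\theta\le2$. By \eqref{eq:phase} we have $\|e^{-\zeta}\|_I\les(1+r)^\eta$, so \eqref{eq:bessel} and \eqref{eq:BV} yield
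\begin{equation}\label{eq:R0norm}
\|R_0(\cdot)(x)\|_{(\kappa,\infty)}\les\kappa^{\frac{n-3}2}\omega(x)(1+r)^\eta .
\end{equation}
The value $\kappa=0$ is allowed when $n=3$.

For a family of kernels $A(z)(x,y)$, set
$$
\tn A_{I,\nu}=\esssup_y\,\la y\ra^{-\nu}\int\la x\ra^\nu\|A(\cdot)(x,y)\|_I\,dx .
$$
This is submultiplicative. If $A$ does not depend on $z$, it is the operator norm on $L^{1,\nu}$. If in addition $I+A$ is invertible, then $(I+A)^{-1}-I=-(I+A)^{-1}A$ is again an integral operator. We may therefore sum Neumann series in this norm after adjoining the identity. For a family of functions $u(z)$, $z\in\HH$, set
$$
\|u\|_\eta=\sup_{z\in\HH}\|u(z)\|_{L^{1,\eta}}+\int\la x\ra^\eta\|u(\cdot)(x)\|_{(0,\infty)}\,dx .
$$

Let $\Gamma_t$ be the real line, oriented to the right, with $[-1/t,1/t]$ replaced by the upper semicircle. For $1<\theta\le2$ and $L\ge1+1/t$, define
\begin{gather*}
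B_\theta(z)=\frac{R_0(z)-R_0(\theta z)}{\log\theta},\\
\Lambda(u,\tilde u)=\frac1{2\pi}\int_{\Gamma_t,\ |z|\le L}e^{-itz}\big(B_\theta(z)u(\theta z),\tilde u(z)\big)\frac{dz}z .
\end{gather*}
By \eqref{eq:R0} and \eqref{eq:bessel}, the kernel of $B_\theta(z)$ is bounded by $C_\theta(1+|z|^{1/2})$.

\begin{lemma}\label{lem:osc}
Uniformly in $\theta$ and $L$,
\begin{equation}\label{eq:Lam}
|\Lambda(u,\tilde u)|\les t^{1-\frac n2}\|u\|_0\|\tilde u\|_0 .
\end{equation}
If $n=2$ and $t$ is large then, with the same uniformity,
\begin{multline}\label{eq:Lam2}
\Lambda(u,\tilde u)=\frac i{8\pi^2}\int_{\Gamma_t,\ |z|\le t^{-1/2}}e^{-itz}(u(\theta z),1)(\tilde u(z),1)\frac{dz}z\\+O\big(t^{-\frac\eps8}\|u\|_\eps\|\tilde u\|_\eps\big).
\end{multline}
\end{lemma}

\begin{proof}
The kernel $B_\theta(z)$ is an average of $B(sz)$ over $s\in[1,\theta]$, where $B=-z\partial_zR_0$. Explicitly,
$$
B=\frac i{4\pi}\zeta K_1(\zeta)\quad(n=2),\qquad B=\frac c2\sqrt{-iz}\,e^{-\zeta}\quad(n=3).
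$$
The factor $s$ can be absorbed in $r$ and $c$, so it suffices to estimate $B$.

On the semicircle, $|B|\les t^{-1/2}$ if $n=3$. If $n=2$, then
$$|B|\les(1+|\zeta|^{1/2})e^{-\re\zeta}\les(\sin\arg z)^{-1/2}.$$
Both bounds are uniform in $x$ and integrable in $\arg z$.

On the rays we put $z=\pm k^2$ and integrate first in $k$. By the definition of the norms, \eqref{eq:Lam} follows from
\begin{equation}\label{eq:osc}
\Big|\int_Je^{\pm i(k\rho-tk^2)}B(\pm k^2)(x)\frac{dk}k\Big|\les t^{1-\frac n2}
\end{equation}
for $\rho\ge0$ and bounded intervals $J\subset[t^{-1/2},\infty)$. Write $k^{-1}B=e^{\pm ikr'}A(k)$, where $r'=r$ in the first case of \eqref{eq:phase} and $r'=0$ in the second. The phase is then $\pm\vartheta$ with $\vartheta=k(\rho+r')-tk^2$. By van der Corput's lemma, the integral is at most a constant times
$$
\Big(\sup_J|A|+\int_J|A'|\Big)\min\Big(t^{-\frac12},\ \sup_J|\vartheta'|^{-1}\Big).
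$$
For $n=3$ the first factor is bounded, and \eqref{eq:osc} follows. For $n=2$ we have
\begin{equation}\label{eq:amp}
\sup_{k\ge\kappa}|A|+\int_\kappa^\infty|A'|\les\kappa^{-1}+(r'/\kappa)^{\frac12}.
\end{equation}
This follows from \eqref{eq:bessel} when $r'=r$, and from the monotonicity of $\zeta K_1(\zeta)$ on $(0,\infty)$ when $r'=0$. At $\kappa=\max(t^{-1/2},r'/4t)$ the right side is $O(t^{1/2})$, which handles $k\geq\kappa$. The remaining range $t^{-1/2}\le k\le r'/4t$ is empty unless $r'\ge4t^{1/2}$. There $\vartheta'\ge r'/2$, so the contribution is $O((t^{1/2}+r'^{1/2}t^{1/4})/r')=O(1)$. This proves \eqref{eq:Lam}.

For \eqref{eq:Lam2}, take $\eta=\eps$ and $B^\flat=B-\frac i{4\pi}\one_{|z|\le t^{-1/2}}$. The subtracted term produces the integral in \eqref{eq:Lam2}. We claim that, on bounded subintervals of $[t^{-1/2},\infty)$,
\begin{equation}\label{eq:flat}
[e^{\mp itk^2}k^{-1}B^\flat(\pm k^2)]_\pm\les t^{-\frac\eps8}(1+r)^\eps,\qquad r\geq0 .
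\end{equation}
The bound \eqref{eq:osc} holds for $B^\flat$ as well, and it suffices if $r$ or $\rho$ exceeds $t^{1/8}$. Suppose $r,\rho\le t^{1/8}$. On $k\le t^{-1/4}$ we have $|B^\flat|\les kr$, so the integral is $O(t^{-1/8})$. On $k\ge t^{-1/4}$ we have $|\vartheta'|\ge t^{3/4}$, and \eqref{eq:amp} gives $O(t^{-1/2})$. This proves \eqref{eq:flat}. The same two cases for $r$ show that $|B^\flat|\les t^{-\eps/8}(1+r)^\eps(\sin\arg z)^{-1/2}$ on the semicircle. Since $1+r(x-y)\les\la x\ra\la y\ra$, we obtain \eqref{eq:Lam2}.
\end{proof}

\section{Absence of embedded eigenvalues and resonances}\label{sec:spec}

The following statement takes the place of the usual spectral hypotheses. Write $T(z)=VR_0(z)$.

\begin{prop}\label{prop:inv}
Let $n=2,3$. For every $z\in\HH$ the operator $I+T(z)$ is invertible on $L^{1,\eta}$. The inverse is norm continuous on $\HH$ and analytic in its interior.
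\end{prop}

We first prove a lemma valid for all $n\ge3$. Let $p=\frac{2n}{n+2}$. Kenig, Ruiz and Sogge \cite{KRS} proved, for non-degenerate $Q$ of any signature, that
\begin{equation}\label{eq:KRS}
\|u\|_{L^{p'}}\le C_0\|(H_0-z)u\|_{L^p},\qquad u\in\mathcal S(\R^n),\quad z\in\mathbb C .
\end{equation}
For $f\in\mathcal S$, the function $R_0(z)f=i\int_0^\infty e^{itz}e^{-itH_0}f\,dt$ is continuous from $\HH$ to $L^\infty$. Hence $R_0(z):L^p\to L^{p'}$ is uniformly bounded and weakly continuous on $\HH$. Approximating $U\in L^{n/2}$ by test functions, we also see that $UR_0(z)$ is strongly continuous on $L^p$. The adjoint $R_0(z)^*$ is the resolvent at $\bar z$, or the boundary value from below when $z$ is real.

\begin{lemma}\label{lem:volterra}
Let $n\ge3$, let $V\in L^{n/2}$ be real, and let $z\in\HH$. If $f\in L^p$ and $f+VR_0(z)f=0$, then $f=0$.
\end{lemma}

\begin{proof}
Let $u=R_0(z)f$. Then $\int u\bar f=-\int V|u|^2$ is real. The form of $\frac1{2i}(R_0(z)-R_0(z)^*)$ is nonnegative on $L^p$ and vanishes at $f$. By the Cauchy--Schwarz inequality,
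\begin{equation}\label{eq:inout}
u=R_0(z)f=R_0(z)^*f .
\end{equation}
If $\im z>0$, then $(H_0-z)u=(H_0-\bar z)u$, so $u=0$ and $f=0$.

Let $z$ be real. Since $Q$ is indefinite, we may choose linear coordinates in which $Q(\xi)=\xi_1\xi_2+Q'(\xi_3,\dots,\xi_n)$. Let $P_\pm$ be the Fourier multipliers $\one_{\pm\xi_2>0}$, which are bounded on $L^p$ and $L^{p'}$. Set
$$
\mathcal G=P_+R_0(z)+P_-R_0(z)^*:L^p\to L^{p'} .
$$
This is the weak limit, as $\delta\downarrow0$, of the multipliers $(Q(\xi)-z-i\delta\sgn\xi_2)^{-1}$. As a function of $\xi_1$, each of these has a single pole, with imaginary part $\delta/|\xi_2|>0$. Its inverse Fourier transform in $\xi_1$ is therefore supported in $x_1\ge0$. It follows that $\mathcal G$ preserves support in any half-space $\{x_1\ge s\}$.

By \eqref{eq:inout}, $u=-\mathcal GVu$. Cut $\R^n$ by hyperplanes $x_1=\text{const}$ into finitely many slabs $\Sigma_j$, ordered by increasing $x_1$, with $\|\mathcal G\|\,\|V\|_{L^{n/2}(\Sigma_j)}\le\frac12$. If $u=0$ on the slabs before $\Sigma_j$, then $u=-\mathcal G(\one_{\Sigma_j}Vu)$ on $\Sigma_j$. H\"older's inequality gives $u=0$ there. By induction $u=0$, and so $f=0$.
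\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
By \eqref{eq:tail}, $T(z)$ is a norm limit on $L^{1,\eta}$, locally uniformly in $z\in\HH$, of operators whose kernels are $V(x)$ times a continuous compactly supported function of $(x,y)$. These are obtained by inserting a cutoff in \eqref{eq:R0}. Thus $T(z)$ is compact, continuous on $\HH$ and analytic in the interior. It remains to show that $f\in L^1$ and $f+T(z)f=0$ imply $f=0$.

If $n=3$, then \eqref{eq:cone} with $a=\frac35$ gives $\sup_y\|V\omega(\cdot-y)\|_{L^{6/5}}<\infty$. Hence $f\in L^{6/5}$, and Lemma~\ref{lem:volterra} applies.

Let $n=2$ and $u=R_0(z)f$. By \eqref{eq:cone}, the functions $\omega(\cdot-y)$ are uniformly bounded in $L^2(\la x\ra^{-\beta}dx)$. So $u$ lies in this space, and then $u=-R_0(z)Vu$ is bounded by Cauchy--Schwarz. Therefore $|f|\les\la x\ra^{-\beta}$. If $\im z>0$, then $u\in L^2$ and $Hu=zu$, so $u=0$.

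Suppose $z>0$. Let $\hat f(x_1,\xi)$ be the Fourier transform in $x_2$, and let $\lambda=(z+\xi^2)^{1/2}$. We have $f\in L^1_{x_1}L^2_{x_2}$ and
$$
\hat u(x_1,\xi)=\int\frac{ie^{i\lambda|x_1-s|}}{2\lambda}\hat f(s,\xi)\,ds .
$$
The identity $\im\int u\bar f=0$ reads
$$
\sum_\pm\int\Big|\int e^{\pm i\lambda s}\hat f(s,\xi)\,ds\Big|^2\frac{d\xi}\lambda=0 .
$$
We may therefore subtract $ie^{-i\lambda(x_1-s)}/2\lambda$ from the kernel, which leaves
$$-\lambda^{-1}\sin(\lambda(x_1-s))\one_{s<x_1}.$$
Consequently
$$
\|f(x_1,\cdot)\|_{L^2}\les z^{-\frac12}\la x_1\ra^{-\beta}\int_{-\infty}^{x_1}\|f(s,\cdot)\|_{L^2}\,ds,
$$
and $f=0$ by Gronwall's inequality. The case $z<0$ reduces to this one by interchanging $x_1$ and $x_2$, conjugating, and replacing $V$ by $-V$.
\end{proof}

In the next two sections $f\in C_c^\infty$, and we write
$$
u(z)=(I+T(z))^{-1}f .
$$

\section{Low energy bounds in two dimensions}\label{sec:low}

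Throughout this section $n=2$ and $Y=L^{1,2\eps}$. We write $R_0(z)(x)=g(z)+G(x)+E(z)(x)$, where
\begin{align*}
g(z)&=-\frac i{4\pi}\log(-iz)+\frac i{2\pi}(\log2-\gamma)-\mu,\\
G(x)&=-\frac18\sgn Q(x)-\frac i{4\pi}\log|Q(x)|+\mu,\\
E(z)(x)&=\frac i{2\pi}\big(K_0(\zeta)+\log(\zeta/2)+\gamma\big).
\end{align*}
Here $\gamma$ is Euler's constant, so that $E\to0$ as $\zeta\to0$. The constant $\mu\in\{0,1\}$ is chosen in Lemma~\ref{lem:N0}. We also write $G$ for convolution with $G$.

In this section we replace $\|b\|_I$ by the larger of $\|b\|_I$ and $\sup\{|b(z)|:z\in\HH,\ |z|^{1/2}\in I\}$. The new norm is still submultiplicative. Let $I_j=[2^{-j},2^{1-j})$. Our aim is the following description of $u$.

\begin{prop}\label{prop:low}
There is a solution $\psi=O(\log(2+|x|))$ of $H\psi=0$ such that $a_0=\int V\psi$ vanishes if and only if zero is a resonance. In that case $\psi$ is real and is the only solution tending to $1$. Further, there is $\kappa_0=2^{-j_0}$ such that the following hold for $0<|z|<\kappa_0^2$.
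\begin{enumerate}
\item[i)] $\displaystyle (u(z),1)=\frac{(\psi,f)}{1+a_0g(z)}+O(|z|^{\frac\eps4}\|f\|_Y)$.
\item[ii)] If zero is regular, then $\|\one_{|z|<\kappa_0^2}u\|_\eta\les\|f\|_{L^{1,\eta}}$.
\item[iii)] If zero is a resonance, then $u=u^\sharp+(H_0-z)W$, where $W(z)=-\alpha(z)w_j$ for $|z|^{1/2}\in I_j$, with $\alpha$ scalar, and
$$
\|\one_{|z|<\kappa_0^2}u^\sharp\|_\eta\les\|f\|_{L^{1,\eta}},\qquad \|\alpha\|_{I_j}+\|\one_{|z|^{1/2}\in I_j}u\|_\eta\les j\|f\|_{L^{1,\eta}} .
$$
The functions $w_j$ lie in the domain of $H_0$, and $|w_j(x)|\les\la x\ra^{-\eps}\one_{|x|\le2^{1+j/4}}$.
\end{enumerate}
\end{prop}

We begin at energy zero. In the null coordinates $x_\pm=x_1\pm x_2$ we have $Q(x)=x_+x_-$, $H_0=-4\partial_+\partial_-$ and $dx=\frac12dx_+dx_-$. In particular $H_0G=\delta$. The \emph{marginals} of a function $\phi$ are $\phi_\pm(x_\pm)=\frac12\int\phi\,dx_\mp$. If both vanish, then convolution with a function of $x_+$ alone, or of $x_-$ alone, annihilates $\phi$. Modulo such functions, $G=-\frac12\one_{x_+>0,\,x_->0}$. So in that case
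\begin{equation}\label{eq:goursat}
G\phi(x)=-\frac12\int_{y_+<x_+,\ y_-<x_-}\phi(y)\,dy .
\end{equation}

\begin{lemma}\label{lem:zero}
Suppose that $\phi\in Y$ and $\phi=V\psi$, where $\psi=c-G\phi$ for a constant $c$. Then $H\psi=0$ and $|\psi|\les\log(2+|x|)$. If also $(\phi,1)=0$, then the marginals of $\phi$ vanish and
\begin{equation}\label{eq:wdecay}
|G\phi|\les\la x\ra^{2-\beta},\qquad|\nabla G\phi|\les\la x\ra^{1-\beta}.
\end{equation}
If $(\phi,1)=0$ and $c=0$, then $\phi=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:cone}, the norm of $G(\cdot-y)$ in $L^2(\la x\ra^{-\beta}dx)$ is $O(\log(2+|y|))$. So $\psi$ lies in this space, and Cauchy--Schwarz applied to $\psi=c-GV\psi$ gives the pointwise bound. Also $H_0\psi=-\phi$.

Assume $(\phi,1)=0$. Then $\int(G\phi)\bar\phi=-\int V|\psi|^2$ is real. The marginals have mean zero and are $O(\la s\ra^{-1-\eps})$. Since $\im G=-\frac1{4\pi}(\log|x_+|+\log|x_-|)$, we get
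$$
0=\im\int(G\phi)\bar\phi=\frac1{8\pi}\sum_\pm\int\Big|\int e^{-is\xi}\phi_\pm(s)\,ds\Big|^2\frac{d\xi}{|\xi|}.
$$
Thus $\phi_\pm=0$ and \eqref{eq:goursat} holds. It follows that $\psi$ is bounded and $|\phi|\les\la x\ra^{-\beta}$.

Because the marginals vanish, the quadrant in \eqref{eq:goursat} may be replaced, up to sign, by any of the four quadrants with vertex $x$. One of them lies in $\{|y|\ge|x|\}$. Using that one gives both bounds in \eqref{eq:wdecay}. If $c=0$, then $M(s)=\sup_{x_+\le s}|\psi(x)|$ satisfies $M(s)\les\int_{-\infty}^s\la s'\ra^{1-\beta}M(s')\,ds'$. Hence $M=0$.
\end{proof}

\begin{lemma}\label{lem:N0}
For at least one $\mu\in\{0,1\}$, the operator $I+VG$ has a bounded inverse $N_0$ on $Y$. The function $\psi=1-GN_0V$ has the properties in the first two sentences of Proposition~\ref{prop:low}. Moreover $N_0V=V\psi$ and $(N_0f,1)=(\psi,f)$.
\end{lemma}

\begin{proof}
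Since $|G(x-y)|\les\omega(x-y)+\la x\ra^\eps\la y\ra^\eps$, the cutoff argument used for Proposition~\ref{prop:inv} shows that $VG$ is compact on $Y$. Write $G_0$ for $G$ with $\mu=0$, and suppose $\phi_1+VG_0\phi_1=0$ with $\phi_1\ne0$. By Lemma~\ref{lem:zero}, $(\phi_1,1)\neq0$. Let $\phi$ be a null vector for $\mu=1$, so that $\phi+VG_0\phi+(\phi,1)V=0$. Pairing with $G_0\phi_1$ and using the symmetry of $G_0$ gives $(\phi,1)(\phi_1,1)=0$. So $(\phi,1)=0$, and $\phi=0$ by Lemma~\ref{lem:zero}. The Fredholm alternative gives $N_0$.

The equation $(I+VG)N_0V=V$ says that $N_0V=V\psi$. For $h\in Y$,
$$(\psi,h+VGh)=(\psi+GV\psi,h)=(1,h),$$
which is the last identity. By Lemma~\ref{lem:zero}, $\psi$ is a solution of at most logarithmic growth. If $a_0=0$, it is continuous and tends to $1$.

Conversely, let $\psi_1$ be a continuous solution tending to $1$, and let $\phi=V\psi_1$. Integrate $-4\partial_+\partial_-(1-\psi_1)=\phi$ over a rectangle in null coordinates, and send the lower endpoints to $-\infty$. This shows that $1-\psi_1$ equals the right side of \eqref{eq:goursat}. Letting $x_+$ or $x_-$ tend to $+\infty$, we see that both marginals vanish. Thus $G\phi=1-\psi_1$ and $(I+VG)\phi=V$. It follows that $\psi_1=\psi$ and $a_0=(\phi,1)=0$. Applying this to $\overline{\psi_1}$ shows that $\psi$ is real.
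\end{proof}

\begin{rmk}\label{rmk:sign}
A resonant potential of one sign is zero. Indeed, $\psi>0$ on $\{x_+<s\}$ when $s$ is sufficiently negative. Whenever this holds, the vanishing of the marginals forces $V=0$ on $\{x_+<s\}$, and then $\psi=1$ there by \eqref{eq:goursat}. By uniform continuity of $\psi$ we may increase $s$ by a fixed amount and repeat.
\end{rmk}

Let $S(z)=G+E(z)$. The function $VS(z)(\cdot-y)$ is not bounded in $Y$ uniformly in $y$ and $z$. Its unbounded part, however, is a multiple of $V$. Put
$$
s(z,y)=-\frac i{4\pi}\log\min(m(y),|z|^{-1}).
$$

\begin{lemma}\label{lem:S}
For $0<\kappa<1$,
\begin{gather}
\tn{VE}_{(0,\kappa),2\eps}\les\kappa^\eps,\label{eq:VE}\\
\int\la x\ra^{2\eps}|V(x)|\,\|S(\cdot)(x-y)-s(\cdot,y)\|_{(0,1)}\,dx\les\la y\ra^\eta .\label{eq:sub}
\end{gather}
For small $\kappa$ and $j\geq1$ we have, uniformly in $y$,
\begin{equation}\label{eq:scalars}
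\begin{gathered}
\|1/g\|_{(0,\kappa)}\les|\log\kappa|^{-1},\qquad\|s(\cdot,y)/g\|_{(0,\kappa)}\les1,\\
\|g\|_{I_j}+\|s(\cdot,y)\|_{I_j}\les j .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Split the range of $k=|z|^{1/2}$ at $1/r$. By \eqref{eq:bessel}, $E$ has a bounded $\zeta$-derivative. So its norm on $\{k<\kappa,\ kr\le1\}$ is $O(\min(\kappa r,1))$. On $\{k<\kappa,\ kr>1\}$, the norm of $K_0(\zeta)$ is $O((1+r)^\eta)$ by \eqref{eq:R0norm}, and that of $\log\zeta$ is $O(1+\log(\kappa r))$. Hence $\|E\|_{(0,\kappa)}\les(\kappa r)^\eps(1+r)^\eta$. This gives \eqref{eq:VE}, since $4\eps<\beta-2$.

The function $S+\frac i{4\pi}\log\min(r^2,|z|^{-1})$ equals $E$ for $kr\le1$ and $\frac i{2\pi}K_0(\zeta)$ for $kr>1$, up to bounded terms that depend only on $\arg z$ and $\sgn Q$. Its norm is therefore $O((1+r)^\eta)$. Replacing $r^2$ by $m(y)$ changes it by a constant multiple of a monotone function of $k$, bounded by
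$$
\Big|\log\frac{|Q(x-y)|}{m(y)}\Big|\les\log(2+|x|)+m(y)^{\frac14}\omega(x-y).
$$
Here we used $|Q(x-y)|\les\la x\ra^2m(y)$. Now \eqref{eq:sub} follows from \eqref{eq:cone} on dyadic shells.

Finally, \eqref{eq:scalars} follows from \eqref{eq:BV}. For the second bound, note that $s(z,y)/\log|z|$ is a constant times a bounded monotone function of $k$, and that $\log|z|/g(z)$ is bounded, with bounded variation on each ray.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
By \eqref{eq:VE}, the inverse $N(z)=(I+VS(z))^{-1}$ exists on $Y$ for small $z$. Put $a(z)=(N(z)V,1)$. For small $\kappa$,
\begin{equation}\label{eq:N}
\tn{N-N_0}_{(0,\kappa),2\eps}+\|a-a_0\|_{(0,\kappa)}\les\kappa^\eps .
\end{equation}
Whether or not $a_0=0$, both $|1+ga|$ and $|1+ga_0|$ are at least $\frac12$ for small $z$. The equation for $u$ is $u+VSu+g\,(u,1)V=f$. Its solution, unique in $L^1$, is
$$
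u=Nf-g\,(u,1)NV,\qquad(u,1)=\frac{(Nf,1)}{1+ga}.
$$
With \eqref{eq:N} and Lemma~\ref{lem:N0}, this proves i).

Let $s_f(z)=\int s(z,y)f(y)\,dy$, and write $VSf=s_fV+h$. By \eqref{eq:sub},
$$\int\la x\ra^{2\eps}\|h(\cdot)(x)\|_{(0,1)}\,dx\les\|f\|_{L^{1,\eta}}.$$
Hence $u_1=f-Nh$ satisfies
\begin{equation}\label{eq:u1}
\int\la x\ra^\eta\|u_1(\cdot)(x)\|_{(0,\kappa_0)}\,dx\les\|f\|_{L^{1,\eta}} .
\end{equation}
We have $Nf=f-NVSf=u_1-s_fNV$. Substituting this in the formula for $u$, the terms containing $s_fga$ cancel, and
\begin{equation}\label{eq:ualpha}
u=u_1-\alpha NV,\qquad\alpha=\frac{s_f+g\,(u_1,1)}{1+ga}.
\end{equation}

Suppose $a_0\ne0$. For small $\kappa_0$ we have $\|a-a_0+1/g\|_{(0,\kappa_0)}\le\frac12|a_0|$. Writing
$$\alpha=\frac{s_f/g+(u_1,1)}{a+1/g}$$
and using \eqref{eq:scalars}, we get $\|\alpha\|_{(0,\kappa_0)}\les\|f\|_{L^{1,\eta}}$. This proves ii).

Suppose $a_0=0$. Then $\|ga\|_{I_j}\les j2^{-j\eps}$, which is at most $\frac12$ for $j>j_0$ if $j_0$ is large. Now \eqref{eq:scalars} and \eqref{eq:ualpha} give the bounds on $\alpha$ and $u$ in iii).

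The function $w=1-\psi$ satisfies $H_0w=V\psi=N_0V$ and the bounds \eqref{eq:wdecay}. Let $w_j=\chi(2^{-j/4}x)w$, where $\chi\in C_c^\infty(\{|x|<2\})$ equals $1$ on the unit ball. Then $w_j$ has the stated properties. The function $f_j=H_0(w-w_j)$ is $O(\la x\ra^{-\beta})$ and vanishes for $|x|<2^{j/4}$. On $I_j$ we obtain $u=u^\sharp-\alpha(H_0-z)w_j$, with
$$
u^\sharp=u_1-\alpha\big[(N-N_0)V+f_j+zw_j\big].
$$
We have $\|f_j\|_{L^{1,\eps}}\les2^{-j\eps}$ and $\|z\|_{I_j}\|w_j\|_{L^{1,\eps}}\les2^{-3j/2}$. By \eqref{eq:N}, the term containing $\alpha$ therefore has norm $O(j2^{-j\eps}\|f\|_{L^{1,\eta}})$ on $I_j$. Summing in $j$ and using \eqref{eq:u1} proves iii).
\end{proof}

\section{High Energy}\label{sec:high}

The remaining energies are covered by a single bound. In three dimensions it includes the threshold.

\begin{prop}\label{prop:high}
Let $n=2$ and $\kappa>0$, or $n=3$ and $\kappa=0$. Then
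$$\|\one_{|z|\ge\kappa^2}u\|_\eta\les\|f\|_{L^{1,\eta}}.$$
\end{prop}

\begin{lemma}\label{lem:square}
We have $\tn{T^2}_{(K,\infty),\eta}\to0$ as $K\to\infty$. Also $\|T(z)^2\|_{L^{1,\eta}\to L^{1,\eta}}\to0$ as $|z|\to\infty$ in $\HH$.
\end{lemma}

\begin{proof}
For $n=2$ both statements already hold for $T$. This follows from \eqref{eq:R0norm}, the bound $|R_0(z)|\les|z|^{-1/4}\omega$, and Lemma~\ref{lem:cone}.

Let $n=3$. We consider $z=k^2$; the other ray is treated in the same way with the signs in \eqref{eq:phase} reversed. The kernel of $T$ has the form $b(x,y)e^{-\zeta}$, and the norm of any such kernel is $O(\sup_y\int|b|\,dx)$. Using \eqref{eq:tail} and mollifying $V$, we may assume that $b$ is smooth and compactly supported in $\{Q(x-y)\ne0\}$. By \eqref{eq:BV}, the part where $Q(x-y)<0$ has norm $O(e^{-cK})$ on $(K,\infty)$. We are left with the kernel
$$
\int b(x,v)b(v,y)e^{ik\Psi}\,dv,\qquad\Psi=r(x-v)+r(v-y)\geq0,
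$$
where $b$ is supported in $\{Q>0\}$.

If $\nabla_v\Psi=0$, then $(x-v)/r(x-v)=(v-y)/r(v-y)$, so $v$ lies on the segment from $x$ to $y$. By compactness, the set of $v$ in the support with $|\nabla_v\Psi|\le2\delta$ has measure $o(1)$ as $\delta\to0$, uniformly in $x,y$. Split the integral with the cutoff $\chi(\nabla_v\Psi/\delta)$, where $\chi\in C_c^\infty(\{|\xi|<2\})$ equals $1$ on the unit ball. The part near the segment has norm $o(1)$ by Minkowski's inequality. By repeated integration by parts in $v$, the other part and its $k$-derivative are $O_\delta(k^{-2})$. Its norm on $(K,\infty)$ is $O_\delta(K^{-1})$ by \eqref{eq:BV}. This proves the first statement.

In particular $\|T(z)^2\|\to0$ at both ends of the real axis. The function $T(z)^2$ is bounded and continuous on $\HH$ and analytic inside, so it is the Poisson integral of its boundary values. The second statement follows.
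\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
The bound on $\sup_z\|u(z)\|_{L^{1,\eta}}$ follows from Proposition~\ref{prop:inv} and Lemma~\ref{lem:square}. It remains to show that $(I+T)^{-1}-I$ has finite norm $\tn\cdot_{(\kappa,\infty),\eta}$. On $(K,\infty)$ with $K$ large, use the series $(I-T)\sum_jT^{2j}$.

Let $k_0\in[\kappa,K]$, and let $T_0$ equal $T(\pm k_0^2)$ on the two rays. We claim that $\tn{T-T_0}_{I,\eta}\to0$ as the interval $I\subset(\kappa,\infty)$ shrinks to $k_0$. The part of the kernel outside $\Omega_R$ is small for large $R$, uniformly in $I$, by \eqref{eq:R0norm} and \eqref{eq:tail}. On $\Omega_R$ the kernel has a bounded $k$-derivative, so \eqref{eq:BV} gives $O_R(|I|)$. This proves the claim. Since $I+T_0$ is invertible, a Neumann series bounds $(I+T)^{-1}$ near $k_0$. Finitely many such neighborhoods cover $[\kappa,K]$.
\end{proof}

We can now assemble the estimates. Let $\tilde f\in C_c^\infty$, and use a tilde for the objects built from $\tilde f$.

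\begin{lemma}\label{lem:rep}
For $t>0$, \ $\displaystyle t\,(e^{-itH}f,\tilde f)=\lim_{\theta\downarrow1}\lim_{L\to\infty}\Lambda(u,\tilde u)$.
\end{lemma}

\begin{proof}
Let $\Phi(t)=(e^{-itH}f,\tilde f)$ and $F(z)=(R_V(z)f,\tilde f)=i\int_0^\infty e^{itz}\Phi(t)\,dt$. For large $\im z$, the Neumann series for $u$ and $\tilde u$ converge in both $L^1$ and $L^2$. There \eqref{eq:resid} gives
$$
F(z)-F(\theta z)=\log\theta\,\big(B_\theta(z)u(\theta z),\tilde u(z)\big).
$$
By analyticity this holds for $\im z>0$. The right side is continuous on $\HH$ and is $O_\theta(|z|^{1/2})$ at infinity. Laplace inversion gives
$$
\int_{t/\theta}^t\Phi(s)\,ds=\frac1{2\pi}\int_{\im z=2/t}e^{-itz}\big(F(z)-F(\theta z)\big)\frac{dz}z .
$$
Move the contour to $\Gamma_t$, divide by $\log\theta$, and let $\theta\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=2,3$]
If $n=3$, or if $n=2$ and zero is regular, Propositions~\ref{prop:low} and~\ref{prop:high} give $\|u\|_\eta\les\|f\|_{L^{1,\eta}}$. The theorem follows from \eqref{eq:Lam}, Lemma~\ref{lem:rep} and duality.

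Suppose $n=2$ and zero is a resonance. Set $u^\sharp=u$ and $W=0$ for $|z|\ge\kappa_0^2$, so that $\|u^\sharp\|_\eta\les\|f\|_{L^{1,\eta}}$. The identity $R_0(z)(H_0-z)w_j=w_j$ extends to $\HH$ by continuity. It implies
\begin{align*}
e(z)&:=\big(B_\theta(z)u(\theta z),\tilde u(z)\big)-\big(B_\theta(z)u^\sharp(\theta z),\tilde u^\sharp(z)\big)\\
&=\frac{(1-\theta)z}{\log\theta}\Big[\big(R_0(z)W(\theta z),\tilde u(z)\big)+\big(u^\sharp(\theta z),R_0(\theta z)\widetilde W(z)\big)\Big].
\end{align*}
This vanishes for $|z|\ge\kappa_0^2$. On $I_j$ only $w_j$ and $w_{j-1}$ occur, and \eqref{eq:cone} gives
$$\int\omega(x-y)\la x-y\ra^\eta|w_j(y)|\,dy\les2^{\frac j2}\la x\ra^\eta.$$
Let $M_\eta=\|f\|_{L^{1,\eta}}\|\tilde f\|_{L^{1,\eta}}$. By \eqref{eq:R0norm} and Proposition~\ref{prop:low}, in the norm of Section~\ref{sec:low},
$$\|e\|_{I_j}\les2^{-2j}\,2^{\frac j2}\,2^{\frac j2}j^2M_\eta.$$
Therefore
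\begin{equation}\label{eq:e}
|e(z)|\les|z|^{\frac14}\one_{|z|<\kappa_0^2}M_\eta,\qquad\|e\|_{(0,\infty)}\les M_\eta .
\end{equation}
The first bound gives $\Lambda(u,\tilde u)=\Lambda(u^\sharp,\tilde u^\sharp)+O(M_0)$, and \eqref{eq:Lam} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:reg} and~\ref{thm:res}]
By Theorem~\ref{thm:main} we may assume that $t$ is large. Take $\eta=\eps$. In the regular case we apply \eqref{eq:Lam2} to $u,\tilde u$.

In the resonant case we apply it to $u^\sharp,\tilde u^\sharp$. The contribution of $e$ is $O(t^{-\eps/8}M_\eps)$. For $|z|\le t^{-1/2}$ this follows from the first bound in \eqref{eq:e}. For $|z|>t^{-1/2}$ it follows from the second bound and \eqref{eq:flat} with $r=0$. Also
$$(u^\sharp,1)-(u,1)=z(W,1)=O(|z|^{\frac12}\|f\|_Y).$$

In both cases we insert Proposition~\ref{prop:low}\,i) and use Lemma~\ref{lem:rep}. By duality we obtain the kernel expansion
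\begin{equation}\label{eq:asymp}
e^{-itH}(x,y)=\frac{\Theta(t)}{4\pi t}\psi(x)\psi(y)+O\big(t^{-1-\frac\eps8}\la x\ra^{2\eps}\la y\ra^{2\eps}\big),
\end{equation}
where, after rescaling $z$,
$$
\Theta(t)=\frac i{2\pi}\int_{\Gamma_1,\ |z|\le t^{1/2}}e^{-iz}q(z/t)\frac{dz}z,\qquad q=(1+a_0g)^{-2}.
$$
If $a_0=0$, then $q=1$ and $\Theta(t)=1+O(t^{-1/2})$ by the residue theorem.

If $a_0\ne0$, let $d(z)=q(z/t)-q(i/t)$. On the contour, $|zd'(z)|\les(\log t)^{-3}$ and $|d(z)|\les(1+\log|z|)(\log t)^{-3}$. One integration by parts on the rays shows that $d$ contributes $O((\log t)^{-3})$. Since $g(i/t)=\frac i{4\pi}\log t+O(1)$, we find
$$
\Theta(t)=-\frac{16\pi^2}{a_0^2\log^2t}+O\big((\log t)^{-3}\big).
$$
This proves the limit in Theorem~\ref{thm:reg}.

If $|x|,|y|\le t^{1/64}$, the error in \eqref{eq:asymp} is $O(t^{-1-\eps/16})$, which gives both weighted kernel bounds. Otherwise $\ell(x)\ell(y)\gtrsim\log^2t$. The bounds then follow from Theorem~\ref{thm:main} and, in the resonant case, the boundedness of $\psi$.
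\end{proof}

\section{Higher dimensions}\label{sec:higher}

In this section $n\ge4$. Normalize the Fourier transform by $U(x)=\int e^{ix\cdot\xi}\widehat U(\xi)\,d\xi$, and put
$$
\mathcal N(U)=\|U\|_{L^1}^{\frac2n}\|\widehat U\|_{L^1}^{1-\frac2n}.
$$
This quantity dominates $\|U\|_{L^{n/2}}$ and is invariant under $U\mapsto\lambda^2U(\lambda\,\cdot)$. We prove the following.

\begin{prop}\label{prop:higher}
Let $V$ be real and bounded, and suppose $V=\sum_jV_j$ in $L^{n/2}$ with $\sum_j\mathcal N(V_j)<\infty$. Then $\|e^{-itH}\|_{L^1\to L^\infty}\les|t|^{-n/2}$.
\end{prop}

Taking real parts, we may assume that each $V_j$ is real. Write $V=V^0+V^1$, where $V^0=\sum_{j\le J}V_j$. We choose $J$ so large that $\delta=\sum_{j>J}\mathcal N(V_j)$ satisfies $\delta\le\frac18$ and $C_0\delta\le\frac12$, with $C_0$ as in \eqref{eq:KRS}. Let $H_1=H_0+V^1$.

\begin{lemma}\label{lem:dyson}
For $a,c\in[0,1]$, $b\ge0$ and $t=a+b+c>0$,
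$$
\|e^{-iaH}e^{-ibH_1}e^{-icH}\|_{L^1\to L^\infty}\le2e^{2\|\widehat{V^0}\|_{L^1}}(4\pi t)^{-\frac n2}.
$$
\end{lemma}

\begin{proof}
We may assume that $V^1$ is a finite sum. Indeed, the partial sums converge in $L^{n/2}$ and $n/2\ge2$. So the corresponding operators converge on the common core $\mathcal S$, and their groups converge strongly.

The operator in question is the propagator on $[0,t]$ for the potential $V^1+\one_{\mathcal E}(s)V^0$, where $|\mathcal E|\le2$. Consider the term of its Dyson series with $m$ factors $V^1$ and $l$ factors $V^0$. It is $(-i)^{m+l}/(m!\,l!)$ times the integral over $[0,t]^m\times \mathcal E^l$ of a time-ordered product of potentials and free propagators. Expand each $V^1$ into its summands. Call the chosen summands $U_1,\dots,U_m$, and their times $s_1,\dots,s_m$.

We will mark some of the $U_i$, and expand all other potentials in plane waves. The operator $e^{-ix\cdot\xi}e^{-isH_0}e^{ix\cdot\xi}=e^{-isQ(D+\xi)}$ is $e^{-isH_0}$ times a translation and a phase. Hence a product of plane waves and free propagators of total duration $\tau$ maps $L^1$ to $L^\infty$ with norm $(4\pi\tau)^{-n/2}$, as in \cite{JSS}. The $L^1\to L^\infty$ norm of the ordered product is thus at most
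$$
\|\widehat{V^0}\|_{L^1}^l\prod_{\text{marked}}\|U_i\|_{L^1}\prod_{\text{unmarked}}\|\widehat U_i\|_{L^1}\prod_\tau(4\pi\tau)^{-\frac n2},
$$
where $\tau$ runs over the lengths of the intervals into which the marked times divide $[0,t]$.

Let $d_i$ be the distance from $s_i$ to $\{0,t,s_1,\dots,s_{i-1}\}$. Decide on the marks in the order $i=1,\dots,m$. Marking $s_i$ splits an interval into pieces of lengths $\tau_1,\tau_2\ge d_i$. This multiplies the last product by
$$\Big(\frac{\tau_1+\tau_2}{4\pi\tau_1\tau_2}\Big)^{\frac n2}\le d_i^{-\frac n2}.$$
Making the better choice at each step gives the bound
$$
(4\pi t)^{-\frac n2}\|\widehat{V^0}\|_{L^1}^l\prod_{i=1}^m\min\big(\|\widehat U_i\|_{L^1},\,d_i^{-\frac n2}\|U_i\|_{L^1}\big).
$$
Integrate in $s_m$, then in $s_{m-1}$, and so on. The points $s_1,\dots,s_{i-1}$ divide $[0,t]$ into $i$ intervals, so the integral in $s_i$ is at most
$$
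2i\int_0^\infty\min\big(\|\widehat U_i\|_{L^1},s^{-\frac n2}\|U_i\|_{L^1}\big)\,ds=\frac{2in}{n-2}\mathcal N(U_i)\le4i\,\mathcal N(U_i).
$$
The resulting $m!$ cancels the one in the Dyson series. Summing over the summands and over $m$ and $l$ gives
$$(4\pi t)^{-\frac n2}\sum_{m,l}(4\delta)^m\frac{(2\|\widehat{V^0}\|_{L^1})^l}{l!},$$
which proves the lemma.
\end{proof}

Write $V^0=v\tilde v$ with $v=|V^0|^{1/2}$ and $\tilde v=v\sgn V^0$. Both functions lie in $L^2\cap L^\infty$.

\begin{lemma}\label{lem:local}
For $t\ge0$, \ $\|\tilde ve^{-itH}v\|_{L^2\to L^2}\les\la t\ra^{-n/2}$.
\end{lemma}

We use the operator-valued Paley--Wiener lemma, see \cite{Gr} or \cite[Theorem~0.7]{Pr}. It states the following. Let $X$ be a Banach space and $A\in L^1(\R_+;\mathcal B(X))$. If $I+\int_0^\infty e^{itz}A(t)\,dt$ is invertible whenever $\im z\ge0$, then there is $Z\in L^1(\R_+;\mathcal B(X))$ with $Z=A-A*Z=A-Z*A$.

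\begin{proof}
Let $A(t)=i\tilde ve^{-itH_1}v$ and $Z(t)=i\tilde ve^{-itH}v$. Duhamel's formula gives $Z=A-A*Z=A-Z*A$. By Lemma~\ref{lem:dyson} and unitarity, $\|A(t)\|\les\la t\ra^{-n/2}$. For $t>0$ the operator $A(t)$ is Hilbert--Schmidt and strongly continuous in $t$, hence Bochner measurable. Its transform is therefore compact. It is given by
$$
\int_0^\infty e^{itz}A(t)\,dt=\tilde vR_0(z)(I+V^1R_0(z))^{-1}v,\qquad \im z\geq0,
$$
where the inverse is a Neumann series on $L^p$. This identity is clear for large $\im z$. It extends by analyticity and by the continuity properties noted after \eqref{eq:KRS}.

Suppose $\phi\in L^2$ is annihilated by $I$ plus this operator. Then $f=(I+V^1R_0(z))^{-1}v\phi\in L^p$ solves $f+VR_0(z)f=0$. Lemma~\ref{lem:volterra} gives $f=0$, and so $\phi=0$. By the Fredholm alternative, the Paley--Wiener lemma and uniqueness for Volterra equations, $\|Z(t)\|$ is integrable.

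With $\delta_0$ the unit for convolution, $\delta_0-Z$ is the inverse of $\delta_0+A$. Multiplication by $t$ is a derivation, so
$$
tZ=(\delta_0-Z)*(tA)*(\delta_0-Z).
$$
Suppose $\|Z(t)\|\les\la t\ra^{-\sigma}$, as is true for $\sigma=0$. In each convolution one of the time variables is at least $t/3$. Hence, for $t\ge1$,
$$
t\|Z(t)\|\les t^{1-\frac n2}+t^{-\sigma}\int_0^t\la s\ra^{1-\frac n2}\,ds\les t^{1-\frac n2}+t^{\frac12-\sigma}.
$$
So $\sigma$ may be replaced by $\min(\frac n2,\sigma+\frac12)$. Finitely many steps give the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:higher}]
For $0<t\le2$, use Lemma~\ref{lem:dyson} with $b=0$. For $t>2$, write $e^{-itH}=e^{-iH}e^{-i\tau H}e^{-iH}$ with $\tau=t-2$. Set
$$
X_1(s)=e^{-iH}e^{-isH_1}v,\qquad X_2(s)=\tilde ve^{-isH}v,\qquad X_3(s)=\tilde ve^{-isH_1}e^{-iH}.
$$
Applying Duhamel's formula twice to the middle factor gives
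$$
e^{-itH}=e^{-iH}e^{-i\tau H_1}e^{-iH}-i(X_1*X_3)(\tau)-(X_1*X_2*X_3)(\tau).
$$
Lemma~\ref{lem:dyson} controls the first term. By Lemmas~\ref{lem:dyson} and~\ref{lem:local},
$$
\|X_1(s)\|_{L^2\to L^\infty}+\|X_2(s)\|_{L^2\to L^2}+\|X_3(s)\|_{L^1\to L^2}\les\la s\ra^{-\frac n2}.
$$
Since $n/2>1$, convolution preserves this rate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\ge4$]
Let $\sigma=\lfloor n/2\rfloor$, so that $\sigma>\frac{n-2}2$. A dyadic partition of unity gives $V=\sum_{j\ge0}2^{-j\beta}U_j(2^{-j}\,\cdot)$, where the $U_j$ are supported in a fixed ball and bounded in $H^\sigma$. Let $\chi\in C_c^\infty$ equal $1$ on that ball, and let $P_l$, $l\geq0$, be inhomogeneous Littlewood--Paley projections. Then $U_j=\sum_l\chi P_lU_j$, and Cauchy--Schwarz gives
$$
\|\chi P_lU_j\|_{L^1}\les2^{-l\sigma},\qquad\|\widehat{\chi P_lU_j}\|_{L^1}\les2^{l(\frac n2-\sigma)}.
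$$
The corresponding piece of $V$ has $\mathcal N\les2^{j(2-\beta)}2^{l(\frac{n-2}2-\sigma)}$. This is summable in $j$ and $l$, so Proposition~\ref{prop:higher} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M. Beceanu and M. Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm. Math. Phys. 314 (2012).

\bibitem{CHY} Y. Chen, S. Huang and X. Yao, \emph{Threshold resolvent expansions and dispersive estimates for two-dimensional discrete Schr\"odinger operators}, arXiv:2612.50082.

\bibitem{EG1} M. B. Erdo\u gan and W. R. Green, \emph{Dispersive estimates for Schr\"odinger operators in dimension two with obstructions at zero energy}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{EG2} M. B. Erdo\u gan and W. R. Green, \emph{A weighted dispersive estimate for Schr\"odinger operators in dimension two}, Comm. Math. Phys. 319 (2013).

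\bibitem{GW} C. G\'erard and M. Wrochna, \emph{The Feynman problem for the Klein--Gordon equation}, arXiv:2003.14404.

\bibitem{GhS} J.-M. Ghidaglia and J.-C. Saut, \emph{Nonelliptic Schr\"odinger equations}, J. Nonlinear Sci. 3 (1993).

\bibitem{Go} M. Goldberg, \emph{Dispersive bounds for the three-dimensional Schr\"odinger equation with almost critical potentials}, Geom. Funct. Anal. 16 (2006).

\bibitem{GG} M. Goldberg and W. R. Green, \emph{Time integrable weighted dispersive estimates for the fourth order Schr\"odinger equation in three dimensions}, Bull. Lond. Math. Soc. 54 (2022).

\bibitem{GV} M. Goldberg and M. Visan, \emph{A counterexample to dispersive estimates for Schr\"odinger operators in higher dimensions}, Comm. Math. Phys. 266 (2006).

\bibitem{Gr} G. Gripenberg, \emph{Asymptotic behaviour of resolvents of abstract Volterra equations}, J. Math. Anal. Appl. 122 (1987).

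\bibitem{IPT} M. Ifrim, B. Pineau and D. Tataru, \emph{Global solutions for cubic quasilinear ultrahyperbolic Schr\"odinger flows}, arXiv:2504.06230.

\bibitem{JK} A. Jensen and T. Kato, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J. 46 (1979).

\bibitem{JKL} E. Jeong, Y. Kwon and S. Lee, \emph{Uniform Sobolev inequalities for second order non-elliptic differential operators}, Adv. Math. 302 (2016).

\bibitem{JSS} J.-L. Journ\'e, A. Soffer and C. D. Sogge, \emph{Decay estimates for Schr\"odinger operators}, Comm. Pure Appl. Math. 44 (1991).

\bibitem{KPRV} C. E. Kenig, G. Ponce, C. Rolvung and L. Vega, \emph{Variable coefficient Schr\"odinger flows for ultrahyperbolic operators}, Adv. Math. 196 (2005).

\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987).

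\bibitem{KKV} A. I. Komech, E. A. Kopylova and B. R. Vainberg, \emph{On dispersive properties of discrete 2D Schr\"odinger and Klein--Gordon equations}, J. Funct. Anal. 254 (2008).

\bibitem{Mu} M. Murata, \emph{Asymptotic expansions in time for solutions of Schr\"odinger-type equations}, J. Funct. Anal. 49 (1982).

\bibitem{Pr} J. Pr\"uss, \emph{Evolutionary Integral Equations and Applications}, Birkh\"auser, Basel, 1993.

\bibitem{RS} I. Rodnianski and W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. 155 (2004).

\bibitem{Sc} W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in dimension two}, Comm. Math. Phys. 257 (2005).

\bibitem{TT} Y. Tadano and K. Taira, \emph{Uniform bounds of discrete Birman--Schwinger operators}, arXiv:1811.10279.

\bibitem{Ta} K. Taira, \emph{Strichartz estimates for non-degenerate Schr\"odinger equations}, arXiv:1708.01989.

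\bibitem{To} E. Toprak, \emph{A weighted estimate for two dimensional Schr\"odinger, matrix Schr\"odinger, and wave equations with resonance of the first kind at zero energy}, J. Spectr. Theory 7 (2017).

\bibitem{Va} A. Vasy, \emph{Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces}, J. Spectr. Theory 10 (2020).

\bibitem{Ya} K. Yajima, \emph{The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators}, J. Math. Soc. Japan 47 (1995).

\end{thebibliography}

\end{document}
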